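\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\HT}{\mathsf{T}}
\newcommand{\HU}{\mathsf{U}}
\newcommand{\opt}{\mathsf{t}}
\newcommand{\ops}{\mathsf{s}}
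\newcommand{\bV}{\mathbb{V}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fpb}{\overline{\mathfrak{p}}}
\newcommand{\fqb}{\overline{\mathfrak{q}}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Det}{\mathrm{Det}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\AJ}{AJ}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{A short construction of the diagonal cycle Euler system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alonso, Castella and Rivero attaching an anticyclotomic Euler system to two ordinary newforms and a Hecke character. The tame and the wild norm relations are read off, in all weights, from one computation with algebraic cycles, which amounts to counting triples of distinct lines in a plane by inclusion--exclusion. The argument is integral and needs no hypothesis on the class number.
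\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this note we revisit the anticyclotomic Euler system that Alonso, Castella and Rivero \cite{ACR} obtained from diagonal cycles on triple products of modular curves. We show that its norm relations have a short proof if the auxiliary primes are put into the level in the same way as the prime $p$.

\subsection{Statement of the main results}

Fix an imaginary quadratic field $K$, with discriminant $-D$ and quadratic character $\varepsilon_K$, and an even integer $k\geq 2$. Let $\psi$ be a Hecke character of conductor $\ff$ with $\psi((a))=a^{k-1}$ for $a\equiv 1\pmod{\ff}$. Its theta series is a newform $f$ of weight $k$, level $N_f=D\cdot N_{K/\Q}(\ff)$ and character $\chi_f(d)=\varepsilon_K(d)\psi((d))d^{1-k}$. Take two more newforms $g\in S_l(N_g,\chi_g)$ and $h\in S_m(N_h,\chi_h)$, with $l\geq m\geq 2$, $l\equiv m\pmod 2$ and
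\[
\chi_f\chi_g\chi_h=1.
\]
Put $N=\mathrm{lcm}(N_f,N_g,N_h)$ and $c=(k+l+m-2)/2$.

Let $p\nmid N$ be an odd prime. Embed $\Qb$ in $\Qb_p$, and let $E/\Q_p$ be a finite extension, with ring of integers $\cO$, over which $\psi$, $g$ and $h$ are defined. Frobenius elements $\Fr$ are arithmetic throughout. For $\phi\in\{f,g,h\}$, let $V_\phi$ be the $p$-adic representation in which $\Fr_\ell$ has trace $a_\ell(\phi)$, and let $T_\phi\subset V_\phi$ be a stable lattice. Let $\hat\psi\colon G_K\to\cO^\times$ be the character with $\hat\psi(\Fr_{\mathfrak l})=\psi(\mathfrak l)$. We set
\[
T=T_g\otimes_\cO T_h(\hat\psi)(1-c),\qquad V=T\otimes_\cO E.
\]
In \cite{ACR}, $\hat\psi$, $T$ and $V$ are called $\psi_{\mathfrak P}^{-1}$, $T^\psi_{g,h}$ and $V^\psi_{g,h}$.

Write $K[M]$ for the largest $p$-extension of $K$ contained in the ring class field of conductor $M$. Let $\cS$ be the set of squarefree integers $n\geq1$, prime to $pN$, all of whose prime factors split in $K$. For each prime $q\in\cS$ choose, arbitrarily, a prime $\fq\mid q$ of $K$, and put
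\[
P_\fq(X)=\det(1-\Fr_\fq^{-1}X\mid V^\vee(1)).
\]

\begin{thmintro}\label{thmA}
Assume that $p$ is split in $K$ and that $g$ and $h$ are $p$-ordinary. Then there are classes $\kappa_{np^r}\in H^1(K[np^r],T)$, for $n\in\cS$ and $r\geq0$, such that for $q$ prime
\[
\cor_{K[nqp^r]/K[np^r]}(\kappa_{nqp^r})=
\begin{cases}
P_\fq(\Fr_\fq^{-1})\,\kappa_{np^r}&\text{if $nq\in\cS$,}\\
\kappa_{np^r}&\text{if $q=p$.}
\end{cases}
\]
Moreover, $(\kappa_{p^r})_r$ is the Iwasawa class $z_{1,\infty}$ defined in \eqref{eq:zinfty} by the twisted diagonal cycles of $p$-power level.
\end{thmintro}

The construction works for any choice of level-$N$ test vectors for $(f,g,h)$. The last clause of the theorem matters, since the norm relations alone are satisfied by the zero classes. The next result, which plays no role in the proof of Theorem~\ref{thmA}, shows that the system has the expected bottom class and local conditions.

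\begin{thmintro}\label{thmB}
The classes of Theorem~\ref{thmA} have the following properties.
\begin{enumerate}
\item[\rm(a)] If $l-m<k<l+m$, then $\cor_{K[1]/K}(\kappa_1)\in H^1(K,V)$ equals, up to a factor in $E^\times$, the generalized Gross--Kudla--Schoen class of the chosen test vectors.
\item[\rm(b)] For all weights, every $\kappa_{np^r}$ belongs to the balanced Selmer group.
\end{enumerate}
\end{thmintro}

\begin{remark}
Theorem~\ref{thmA} contains \cite[Thm.~A]{ACR}, where $p$ is assumed not to divide the class number of $K$. We also do without the conditions that $p\geq5$ and that $H^1(K[np^r],T)$ be torsion-free, which appear in \cite[\S3, Thm.~6.5]{ACR}. As in that paper, nothing is asserted about the non-vanishing of the classes. We do not claim that the two systems agree class by class, and we do not revisit the arithmetic applications.
\end{remark}

\subsection{The method and its relation to previous work}

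We use the curve that classifies an elliptic curve $A$ with three cyclic subgroups $C_i$ of order $M=np^r$ meeting pairwise trivially. It is mapped to a triple product by the quotients $A/C_i$. To pass from level $M$ to level $M\ell$, one enlarges each $C_i$ by a factor $\ell$. If $\ell\mid M$, the three choices are independent, and this is the wild relation. If $\ell\nmid M$, one chooses three \emph{distinct} lines in $A[\ell]$. Ignoring central characters, inclusion--exclusion turns this into the polynomial
\[
t_1t_2t_3-t_1^2-t_2^2-t_3^2+2(\ell+1)
\]
in the three Hecke operators. Modulo $\ell-1$ this is the Euler factor up to a unit, by the classical factorization of the Cayley cubic: for $t_i=a_i+a_i^{-1}$,
\[
t_1^2+t_2^2+t_3^2-t_1t_2t_3-4=a_1^{-2}\prod_{\pm,\pm}(1-a_1a_2^{\pm1}a_3^{\pm1}).
\]

Three things make this shorter than the proof in \cite[\S\S2--6]{ACR}.
\begin{enumerate}
\item A ring class character of conductor $n$ is the product of a Dirichlet character and a character whose conductor has norm $n$. The Weil pairing absorbs the former. Hence level $n$ suffices, and the iterated degeneracy relations at level $n^2$ are not needed.
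\item We work with constant coefficients at finite level. There is no second, $\Lambda$-adic construction, and so no distribution modules, $\Lambda$-adic duality, denominators or final twisting argument.
\item The CM quotients of cohomology need compatible linear forms, but not compatible bases. Freeness alone provides these, so we do not use Ihara's lemma or the patching theorem \cite[Cor.~5.2.6]{LLZ}.
\end{enumerate}
Apart from standard facts on modular curves, theta series and class fields, the proof of Theorem~\ref{thmA} quotes the freeness theorem of Wiles and Hida, which also underlies \cite{LLZ} and hence \cite{ACR}, and Carayol's theorem on traces.

Several ingredients are borrowed. For $M=p^r$ our cycles are a variant of those of Darmon--Rotger \cite{DR22}, who also reach higher weights from constant coefficients. Wild relations of this kind are found there and in \cite{BSV,Loe}, and quotients by diamond operators are used in \cite{DR17,CD}. Raising the level of a CM form in order to reach abelian extensions of $K$ is the idea of Lei--Loeffler--Zerbes \cite{LLZ}, from whom we take the modules $\bV_n$ and the maps $\mathcal N_q$ of \S\ref{sec:CM} (see also \cite[\S3]{Lam}). Castella--Do \cite{CD} work at squarefree auxiliary level when two of the three forms have CM. The correction in \S\ref{subsec:end} is Rubin's \cite[Lem.~9.6.1]{Rub}.

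Among related works, \cite{ACR25} treats Hirzebruch--Zagier cycles, and \cite{BS} constructs CM classes on modular curves from Ohta's theory. The general approach to tame relations in \cite{LS,CFL} uses a character of the subgroup defining the cycle, and it is noted in \cite[\S1.1]{CFL} that no suitable character exists for the triple product. I have not found the inclusion--exclusion argument in the literature.

\part{The Euler system}

\section{Preliminaries}

From now on we assume the hypotheses of Theorem~\ref{thmA}. In this section we fix conventions and explain how $T_g$ and $T_h$ are reached from cohomology with constant coefficients.

\subsection{Modular curves and Hecke operators}

As $k$ is even, $-1\not\equiv1\pmod\ff$. Hence $N\geq N_f\geq9$, and the moduli problems below are fine. For $M$ prime to $N$, let $Y_M\cong Y_1(NM)$ be the affine curve over $\Q$ classifying triples $y=(A,Q,P)$, where $A$ is an elliptic curve and $Q$, $P$ are points of exact orders $N$, $M$. If a finite subgroup $L\subset A$ meets $\langle Q,P\rangle$ trivially, we write $y/L=(A/L,Q,P)$. Put
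\[
\langle d\rangle y=(A,dQ,dP),\qquad \HT_\ell\, y=\sum_{L}y/L,
\]
where $\ell$ is a prime and $L$ runs over such subgroups of order $\ell$. We write $\HU_\ell$ for $\HT_\ell$ if $\ell\mid M$. For $\ell\nmid N$ we have degeneracy maps $Y_{M\ell}\to Y_M$,
\[
\pi(A,Q,P)=(A,Q,\ell P),\qquad \pi'(A,Q,P)=(A/\langle MP\rangle,Q,\ell P),
\]
the second being defined only if $\ell\nmid M$. Composites of maps $\pi$ are again denoted by $\pi$.

Let $\sT$ be the $p$-adic Tate module of the universal elliptic curve, let $\sL_j\subset\sT^{\otimes j}$ be the sheaf of symmetric tensors, and set
\[
\sH_{M,j}=H^1_{\text{\'et}}(Y_{M,\Qb},\sL_j(1)),\qquad \sH_M=\sH_{M,0}.
\]
All maps and correspondences act by push-forward, and on coefficients through the isogenies $A\to A/L$. (Thus $\HT_\ell$ and $\langle d\rangle$ are the operators $T'_\ell$ and $\langle d\rangle'$ of \cite{ACR}.) On an affine curve $H^1$ is right exact. So $\pi$ is surjective on cohomology, and $\sH_{M,j}/p^r$ is the cohomology of $\sL_j(1)/p^r$.

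The degeneracy maps at $\ell$ commute with the diamond operators, and with the Hecke operators and degeneracy maps at other primes. If $\ell\mid M$, then $\pi\HU_\ell=\HU_\ell\pi$. If $\ell\nmid M$, then on $\sH_{M\ell,j}$
\[
\pi\HU_\ell=\HT_\ell\pi-\pi',\qquad \pi'\HU_\ell=\ell^{j+1}\langle\ell\rangle\pi.
\]
Indeed, $\HU_\ell$ is a sum over the $\ell$ lines $L\neq\langle MP\rangle$ of $A[\ell]$. For each of them $\pi'(y/L)=\pi(y)/A[\ell]$, and multiplication by $\ell$ identifies this point with $\langle\ell\rangle\pi(y)$, contributing $\ell^j$ on $\sL_j$.

It follows that if a linear map $\lambda$ on $\sH_{M,j}$ satisfies $\lambda\HT_\ell=(a+b)\lambda$ and $\ell^{j+1}\lambda\langle\ell\rangle=ab\lambda$ for scalars $a,b$ with $b$ invertible, then
\begin{equation}\label{eq:stab}
(\lambda\pi-b^{-1}\lambda\pi')\,\HU_\ell=b\,(\lambda\pi-b^{-1}\lambda\pi').
\end{equation}

\subsection{Galois representations}\label{subsec:gh}

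Let $\phi\in\{g,h\}$ have weight $j+2$. A test vector for $\phi$ gives a $G_\Q$-equivariant map $\lambda_\phi\colon\sH_{1,j}\to T_\phi$ under which $\HT_\ell$, for $\ell\nmid N$, and $\langle d\rangle$ become $a_\ell(\phi)$ and $\chi_\phi(d)$. Let $\alpha_\phi$ be the unit root of the Hecke polynomial at $p$, and put
\[
\lambda^\circ_\phi=\lambda_\phi\pi-\alpha_\phi^{-1}\lambda_\phi\pi'\colon\sH_{p,j}\longrightarrow T_\phi.
\]
Let $M=np^r$ with $n\in\cS$ and $r\geq1$. The point $nP$ is a section of $\sT/p^r$ over $Y_M$, so we get a $G_\Q$-equivariant map
\[
\lambda_{\phi,M}\colon\sH_M\longrightarrow T_\phi/p^r,\qquad x\longmapsto\lambda_\phi^\circ\,\pi\bigl(x\cup(nP)^{\otimes j}\bigr).
\]

\begin{lemma}\label{lem:gh}
Under $\lambda_{\phi,M}$, the operators $\HT_q$ (for $q\nmid NM$), $\HU_p$ and $\langle d\rangle$ become $a_q(\phi)$, $\alpha_\phi$ and $\chi_\phi(d)d^j$. If $\ell=p$ or $n\ell\in\cS$, then $\lambda_{\phi,M\ell}\equiv\lambda_{\phi,M}\pi\pmod{p^r}$.
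\end{lemma}

\begin{proof}
The section $nP$ is preserved by the isogenies defining the Hecke operators, and $\langle d\rangle$ multiplies it by $d$. Its pullback by $\pi$ is the reduction modulo $p^r$ of the corresponding section over $Y_{M\ell}$. The claims follow from the projection formula and, for $\HU_p$, from \eqref{eq:stab}.
\end{proof}

\section{Twisted diagonal cycles}\label{sec:cycles}

This section contains the geometric computation behind both norm relations. Here $M$ is any positive integer prime to $N$, and the index $i$ is read modulo $3$.

\subsection{The cycles}

Let $\mu_M^\circ$ be the $\Q$-scheme of primitive $M$-th roots of unity. Let $a\in(\Z/M\Z)^\times$ act on $Y_M^3\times\mu_M^\circ$ by $P\mapsto aP$ on each curve and by $\zeta\mapsto\zeta^{a^2}$. The action is free, so
\[
W_M=(Y_M^3\times\mu_M^\circ)/(\Z/M\Z)^\times
\]
is a smooth affine threefold. Over $\Qb$ it has cohomological dimension at most $3$, so $H^3$ is right exact. The trace map and the K\"unneth formula therefore identify $H^3$ with a module of coinvariants:
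\begin{equation}\label{eq:H3}
H^3_{\text{\'et}}(W_{M,\Qb},\Z_p(2))=\bigl(\sH_M\otimes\sH_M\otimes\sH_M\otimes\Z_p[\mu_M^\circ]\bigr)_{(\Z/M\Z)^\times}(-1).
\end{equation}
Since $H^4$ vanishes over $\Qb$, the Hochschild--Serre spectral sequence attaches to every codimension two cycle $Z$ on $W_M$ a class
\[
\AJ(Z)\in H^1\bigl(\Q,H^3_{\text{\'et}}(W_{M,\Qb},\Z_p(2))\bigr),
\]
compatibly with finite \'etale correspondences.

Let $X_M$ be the finite \'etale cover of $Y_1$ classifying tuples $x=(A,Q,C_1,C_2,C_3)$, where the $C_i\subset A$ are cyclic of order $M$ and meet pairwise trivially. Then $A[M]=C_1\oplus C_2$, and decomposing a generator of $C_3$ shows that there are generators $P_i\in C_i$ with
\[
P_1+P_2+P_3=0,
\]
unique up to a common factor in $(\Z/M\Z)^\times$. With $e_M$ the Weil pairing, put
\[
x_i=(A/C_i,Q,P_{i+1})\in Y_M,\qquad\zeta(x)=e_M(P_1,P_2).
\]
The point $\delta(x)=(x_1,x_2,x_3,\zeta(x))$ of $W_M$ does not depend on the choice of the $P_i$. The morphism $\delta\colon X_M\to W_M$ is finite, because $x\mapsto(A/C_1,Q)$ is. We define
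\[
\Delta_M=\delta_*[X_M].
\]
Thus $\Delta_1$ is the small diagonal in $Y_1(N)^3$.

\subsection{Change of level}

Let $\ell\nmid N$ be a prime, and let $\opt_i$ be the correspondence on $W_M$ induced by $\HT_\ell$ on the $i$-th curve. Let $\Pi\colon W_{M\ell}\to W_M$ be induced by $(\pi,\pi,\pi)$ and $\zeta\mapsto\zeta^\ell$. If $\ell\nmid M$, define $\Pi'$ in the same way from $(\pi',\pi,\pi)$. In that case, also let $\ops_i$ and $\sigma$ be the automorphisms of $W_M$ induced by $\langle\ell\rangle$ on the $i$-th curve and by $\zeta\mapsto\zeta^\ell$, respectively.

\begin{proposition}\label{prop:cycles}
If $\ell\mid M$, then $\Pi_*\Delta_{M\ell}=\opt_1\opt_2\opt_3\Delta_M$. If $\ell\nmid M$, then
\begin{align*}
\Pi_*\Delta_{M\ell}&=\Bigl(\opt_1\opt_2\opt_3-\sigma^{-1}\sum_{i}\ops_i^{-1}\opt_i^2+2(\ell+1)\sigma^{-1}\Bigr)\Delta_M,\\
\Pi'_*\Delta_{M\ell}&=(\ell-1)\bigl(\ops_1\opt_2\opt_3-\sigma^{-1}\opt_1\bigr)\Delta_M.
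\end{align*}
\end{proposition}

\begin{proof}
Let $\cX\to X_M$ be the finite \'etale cover classifying $x$ together with subgroups $L_i\subset A/C_i$ of order $\ell$ not contained in $\langle P_{i+1}\rangle=A[M]/C_i$. Equivalently, $L_i=C_i'/C_i$ with $C_i'$ cyclic of order $M\ell$. Define
\[
\eta\colon\cX\longrightarrow W_M,\qquad(x,L_1,L_2,L_3)\longmapsto(x_1/L_1,\,x_2/L_2,\,x_3/L_3,\,\zeta(x)).
\]
By the definition of the Hecke operators, $\eta_*[\cX]=\opt_1\opt_2\opt_3\Delta_M$.

The open and closed locus in $\cX$ where the $C_i'$ meet pairwise trivially is $X_{M\ell}$, and on it $\eta=\Pi\circ\delta$. Indeed, if $P_i'\in C_i'$ are generators with sum zero, we may take $P_i=\ell P_i'$, and $e_{M\ell}(P_1',P_2')^\ell=e_M(P_1,P_2)$.

If $\ell\mid M$, then $C_i$ and $C_i'$ have the same subgroups of prime order. Hence $X_{M\ell}=\cX$, which gives the first formula.

Suppose that $\ell\nmid M$. The $L_i$ are now arbitrary lines in $A[\ell]$, and $X_{M\ell}$ is the locus where they are distinct. Let $\cX_i$ be the locus $L_{i+1}=L_{i+2}$, and let $\mathcal Y$ be the locus $L_1=L_2=L_3$. By inclusion--exclusion,
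\begin{equation}\label{eq:incl}
[X_{M\ell}]=[\cX]-[\cX_1]-[\cX_2]-[\cX_3]+2[\mathcal Y].
\end{equation}
The curve $\mathcal Y$ classifies pairs $(x,L)$ and has degree $\ell+1$ over $X_M$. It has the automorphism
\[
(x,L)\longmapsto(x',L')=(x/L,\,A[\ell]/L),
\]
where $x/L$ is $A/L$ with the images of $Q$ and the $C_i$. Taking the images of the $P_i$ as generators, we have
\[
x_i'=x_i/L,\qquad x_i'/L'=\langle\ell\rangle x_i,\qquad\zeta(x')=\zeta(x)^\ell.
\]
So $\eta(x,L,L,L)=\sigma^{-1}\delta(x')$, whence $\eta_*[\mathcal Y]=(\ell+1)\sigma^{-1}\Delta_M$. In the same way, the map
\begin{equation}\label{eq:two}
(x,L)\longmapsto(x_1,\,x_2/L,\,x_3/L,\,\zeta(x))=\sigma^{-1}\ops_1^{-1}(x_1'/L',\,x_2',\,x_3',\,\zeta(x'))
\end{equation}
pushes $[\mathcal Y]$ forward to $\sigma^{-1}\ops_1^{-1}\opt_1\Delta_M$. Summing in addition over $L_1$ applies $\opt_1$ once more, so $\eta_*[\cX_1]=\sigma^{-1}\ops_1^{-1}\opt_1^2\Delta_M$, and likewise for $\cX_2$ and $\cX_3$. Applying $\eta_*$ to \eqref{eq:incl} gives the second formula.

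Finally, $\pi'$ divides $A/C_1'$ by the image of $A[\ell]$. So on $X_{M\ell}$ we have
\[
\Pi'\delta(x,L_1,L_2,L_3)=\ops_1(x_1,\,x_2/L_2,\,x_3/L_3,\,\zeta(x)).
\]
This is independent of $L_1$, for which there are $\ell-1$ choices once $L_2\neq L_3$ are given. The sum over all pairs $(L_2,L_3)$ is $\ops_1\opt_2\opt_3\Delta_M$, and by \eqref{eq:two} the pairs with $L_2=L_3$ contribute $\sigma^{-1}\opt_1\Delta_M$. This gives the third formula.
\end{proof}

\section{CM Hecke modules and ring class fields}\label{sec:CM}

In this section we construct the analogue of the maps $\lambda_{\phi,M}$ for the CM factor. Write $(p)=\fp\fpb$, with $\fp$ determined by the embedding $\Qb\hookrightarrow\Qb_p$. From now on $M=np^r$ with $n\in\cS$ and $r\geq1$, and $\fn=\prod_{q\mid n}\fq$.

\subsection{The universal character}

Put
\[
\Gamma_n=\Gal(K[np^\infty]/K),\qquad R_M=(\cO/p^r)[\Gal(K[M]/K)],\qquad\Lambda_n=\cO[[\Gamma_n]]=\varprojlim_rR_{np^r}.
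\]
These rings are local, and we write $\pr$ for the projections between them. Since $p$ is odd and split, it does not divide $\#\cO_K^\times$. So $\Gal(K[M]/K[1])$ is the $p$-part of $(\cO_K/M)^\times/(\Z/M\Z)^\times\cong(\Z/M\Z)^\times$. In particular, for $d\mid n$,
\begin{equation}\label{eq:kernel}
\ker(\Gamma_n\to\Gamma_d)=\prod_{q\mid n/d}I_q,
\end{equation}
where the inertia group $I_q$ is the $p$-part of $(\Z/q\Z)^\times$.

Let $\gamma_n\colon G_K\to\Gamma_n\subset\Lambda_n^\times$ be the tautological character. The completions of $K$ at the primes dividing $\overline\fn\fpb$ are completions of $\Q$. By local class field theory there is therefore a unique character
\[
\rho_n\colon\Gal(\Q(\mu_{np^\infty})/\Q)=(\Z/n\Z)^\times\times\Z_p^\times\longrightarrow\Gamma_n
\]
that agrees with $\gamma_n$ on inertia at these primes. Its image in $R_M^\times$ factors through $(\Z/M\Z)^\times$. Define
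\[
\Psi_n=\hat\psi\,\rho_n\,\gamma_n^{-1}\colon G_K\longrightarrow\Lambda_n^\times.
\]
This character is unramified outside $\ff\fn\fp$, and its reduction to $R_M$ has conductor dividing $\ff\fn\fp^r$. We write $\Psi_n(\mathfrak l)$ for $\Psi_n(\Fr_{\mathfrak l})$. The characters $\gamma_n$, $\rho_n$ and $\Psi_n$ are compatible with $\pr$.

Let $\Psi_n'$ be the conjugate of $\Psi_n$ under $\Gal(K/\Q)$. It is unramified at $\fp$. On the other hand, $\Psi_n$ reduces on inertia at $\fp$ to the $(k-1)$-st power of the mod $p$ cyclotomic character, which is nontrivial because $k-1$ is odd. Thus
\begin{equation}\label{eq:dist}
\text{$\Psi_n$ and $\Psi_n'$ are residually distinct, already on inertia at $\fp$.}
\end{equation}

\subsection{The CM quotient}

Let $\sH^f_{M,j}$ and $\sH^f_M$ be defined like $\sH_{M,j}$ and $\sH_M$, with $N_f$ in place of $N$. Let $\mathbb T_M\subset\mathrm{End}(\sH_M^f)$ be the $\Z_p$-algebra generated by all the $\HT_\ell$ and $\langle d\rangle$. There is a homomorphism $\mathbb T_M\to R_M$ with
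\begin{equation}\label{eq:hecke}
\HT_\ell\longmapsto\sum_{N_{K/\Q}(\mathfrak l)=\ell,\ \mathfrak l\nmid\ff\fn\fp}\Psi_n(\mathfrak l),\qquad\langle d\rangle\longmapsto\chi_f(d)\,d^{k-2}\rho_n(d)^2.
\end{equation}
To see this, take a Hecke character $\psi_0$ modulo $\fp$ with $\psi_0((a))=a$ for $a\equiv1\pmod\fp$. It exists because $\cO_K^\times$ injects into $(\cO_K/\fp)^\times$, and it has values in a finite extension $\cO'$ of $\cO$. Let $\mathrm{Cl}$ be the ray class group modulo $\ff\fn\fp^r$. The twists of $\psi_0$ by the characters of $\mathrm{Cl}$ give weight two eigenforms of level $N_fM$. Together they give a homomorphism $\mathbb T_M\to\cO'[\mathrm{Cl}]$ with $\HT_\ell\mapsto\sum\psi_0(\mathfrak l)[\mathfrak l]$ and $\langle d\rangle\mapsto\varepsilon_K(d)d^{-1}\psi_0((d))[(d)]$; see \cite[Prop.~3.2.1]{LLZ}. Composing it with the character $\Psi_n\hat\psi_0^{-1}\colon\mathrm{Cl}\to(R_M\otimes_\cO\cO')^\times$ yields \eqref{eq:hecke}.

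We use the following form of multiplicity one, valid for all odd $p$. It is \cite[Thm.~2.1]{Wil} when $r=1$, and extends to all $r$ by Hida theory; see \cite[\S3]{EPW}.

\begin{theorem}[Wiles, Hida]\label{thm:free}
Let $\mathfrak m$ be a maximal ideal of $\mathbb T_M$ with $\HU_p\notin\mathfrak m$. Suppose that its residual Galois representation is absolutely irreducible, and has two distinct characters as constituents on $G_{\Q_p}$. Then $(\sH^f_M)_{\mathfrak m}$ is free of rank two over $(\mathbb T_M)_{\mathfrak m}$, and $\Fr_\ell$ acts on it with trace $\HT_\ell$ for $\ell\nmid N_fM$.
\end{theorem}

\begin{lemma}\label{lem:ind}
The module $\bV_n=\varprojlim_r\bigl(\sH^f_{np^r}\otimes_{\mathbb T_{np^r}}R_{np^r}\bigr)$, the limit being taken along $\pi$, is isomorphic to $\Lambda_n(\Psi_n)\oplus\Lambda_n(\Psi_n')$ as a $\Lambda_n[G_K]$-module.
\end{lemma}

\begin{proof}
Under \eqref{eq:hecke}, $\HU_p$ maps to the unit $\Psi_n(\fpb)$, and $\HT_\ell$ maps to the trace of $\Fr_\ell$ on $\Ind_K^\Q\Psi_n$ for $\ell\nmid N_fM$. By \eqref{eq:dist}, Theorem~\ref{thm:free} applies, so the $r$-th term of the limit is free of rank two over $R_{np^r}$. As $\pi$ is surjective, $\bV_n$ is free of rank two over $\Lambda_n$, and the $r$-th term is $\bV_n\otimes_{\Lambda_n}R_{np^r}$. By Chebotarev's theorem, $\bV_n$ has the same trace as $\Ind_K^\Q\Psi_n$. A residually absolutely irreducible representation over a complete local ring is determined by its trace \cite[Thm.~1]{Car94}, so $\bV_n\cong\Ind_K^\Q\Psi_n$.
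\end{proof}

\subsection{Compatible linear forms}

Let $q$ be a prime with $nq\in\cS$. At level $Mq$, the map \eqref{eq:hecke} sends $\HU_q$ to $\Psi_{nq}(\fqb)$. By \eqref{eq:stab} with $a=\Psi_n(\fq)$ and $b=\Psi_n(\fqb)$, we therefore have a $\Lambda_{nq}[G_\Q]$-linear map
\[
\mathcal N_q=\pi-\Psi_n(\fqb)^{-1}\pi'\colon\bV_{nq}\longrightarrow\bV_n.
\]
These maps commute for different $q$. We shall not need to know that they are surjective.

\begin{proposition}\label{prop:nu}
There are $\Lambda_n[G_K]$-linear maps $\nu_n\colon\bV_n\to\Lambda_n(\Psi_n)$, for $n\in\cS$, such that $\nu_1$ is surjective and $\pr\circ\nu_{nq}=\nu_n\circ\mathcal N_q$ whenever $nq\in\cS$ with $q$ prime.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:ind} and \eqref{eq:dist}, evaluation at a generator of the summand $\Lambda_n(\Psi_n)$ identifies $\Hom_{\Lambda_n[G_K]}(\bV_n,\Lambda_d(\Psi_d))$ with $\Lambda_d$, compatibly for all $d\mid n$. Let $\nu_1$ correspond to $1\in\Lambda_1$.

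Let $n>1$, and suppose that $\nu_d$ has been defined for the proper divisors $d$ of $n$. The maps $\nu_d\circ\prod_{q\mid n/d}\mathcal N_q$ give elements $\theta_d\in\Lambda_d$ compatible under $\pr$, and we need an element of $\Lambda_n$ lifting all of them. By \eqref{eq:kernel}, a continuous set-theoretic section of $\Gamma_n\to\Gamma_1$ identifies $\Gamma_d$ with $\Gamma_1\times\prod_{q\mid d}I_q$ as a space, for all $d\mid n$. Regard $\theta_d$ as a measure on $\Gamma_n$, supported where the coordinates at $q\nmid d$ are trivial. With $\mu$ the M\"obius function, put
\[
\theta_n=-\sum_{d\mid n,\ d\neq n}\mu(n/d)\,\theta_d.
\]
After projection to $\Lambda_{n/q}$, the terms $d$ and $dq$ cancel for each proper divisor $d$ of $n/q$, and only $\theta_{n/q}$ remains. So $\theta_n$ is the required lift.
\end{proof}

A test vector for $f$ is an $\cO$-linear combination $\pi_f$ of degeneracy maps from level $N$ to level $N_f$. It commutes with the diamond operators, and with the Hecke operators and degeneracy maps at primes not dividing $N$. Composing $\pi_f$ with the reduction of $\nu_n$, we obtain $G_K$-equivariant maps
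\[
\lambda_{\psi,M}\colon\sH_M\longrightarrow R_M(\Psi_n).
\]
Under $\lambda_{\psi,M}$, the operators $\HT_\ell$ (for $\ell\nmid N$) and $\langle d\rangle$ become the scalars \eqref{eq:hecke}, and
\begin{equation}\label{eq:psi}
\pr\circ\lambda_{\psi,Mp}=\lambda_{\psi,M}\pi,\qquad\pr\circ\lambda_{\psi,Mq}=\lambda_{\psi,M}\pi-\Psi_n(\fqb)^{-1}\lambda_{\psi,M}\pi'.
\end{equation}

\section{Proof of the norm relations}

We now project the cycles of \S\ref{sec:cycles} to Galois cohomology and prove Theorem~\ref{thmA}.

\subsection{The classes and the wild relations}

Define a character of $(\Z/n\Z)^\times\times\Z_p^\times$ by
\[
\tau_n(a)=a^{2-c}\rho_n(a)^{-1}\in\Lambda_n^\times,
\]
where powers of $a$ refer to its component in $\Z_p^\times$. With $\zeta_M=e^{2\pi i/M}$, consider the map
\begin{equation}\label{eq:Phi}
x_1\otimes x_2\otimes x_3\otimes[\zeta_M^a]\longmapsto\tau_n(a)\,\lambda_{\psi,M}(x_1)\cdot\lambda_{g,M}(x_2)\otimes\lambda_{h,M}(x_3)
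\end{equation}
on $\sH_M^{\otimes3}\otimes\Z_p[\mu_M^\circ]$. By Lemma~\ref{lem:gh} and \eqref{eq:hecke}, the action of $b\in(\Z/M\Z)^\times$ multiplies it by
\[
\tau_n(b)^2\cdot b^{k-2}\rho_n(b)^2\cdot b^{l-2}\cdot b^{m-2}=1,
\]
so it factors through the coinvariants. It is $G_K$-equivariant with values in $T_g\otimes T_h\otimes R_M(\Psi_n\tau_n)$, and $\Psi_n\tau_n=\hat\psi\,\epsilon_{\rm cyc}^{2-c}\gamma_n^{-1}$. By \eqref{eq:H3}, it defines a $G_K$-equivariant map
\[
\Phi_M\colon H^3_{\text{\'et}}(W_{M,\Qb},\Z_p(2))\longrightarrow T\otimes_\cO R_M(\gamma_n^{-1}).
\]
Lemma~\ref{lem:gh} and \eqref{eq:psi} give
\begin{equation}\label{eq:compat}
\pr\circ\Phi_{Mp}=\Phi_M\Pi_*,\qquad\pr\circ\Phi_{Mq}=\Phi_M\Pi_*-\Psi_n(\fqb)^{-1}\Phi_M\Pi'_*.
\end{equation}

Put $\alpha_n=\Psi_n(\fpb)\alpha_g\alpha_h\in\Lambda_n^\times$, and define
\[
z_M=\alpha_n^{-r}\,\Phi_M(\AJ(\Delta_M))\in H^1(K,T\otimes R_M(\gamma_n^{-1})).
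\]
For $\ell=p$, the operator $\opt_1\opt_2\opt_3$ becomes $\alpha_n$ under $\Phi_M$. So Proposition~\ref{prop:cycles} and \eqref{eq:compat} give $\pr(z_{Mp})=z_M$. In the limit we obtain
\begin{equation}\label{eq:zinfty}
z_{n,\infty}=(z_{np^r})_r\in H^1(K,T\otimes\Lambda_n(\gamma_n^{-1}))=\varprojlim_rH^1(K[np^r],T).
\end{equation}
The last identification is Shapiro's lemma. It is $\Lambda_n$-linear, and it turns $\pr$ into corestriction.

\subsection{The tame relations}

Let $\Lambda=\varprojlim_{n\in\cS}\Lambda_n$, a local ring.

\begin{proposition}\label{prop:tame}
For each prime $q\in\cS$ there are $b_q\in\Lambda^\times$ and $y_q\in\Lambda$ such that, whenever $nq\in\cS$,
\[
\pr(z_{nq,\infty})=b_q\bigl(P_\fq(\Fr_\fq^{-1})-\#I_q\cdot y_q\bigr)\,z_{n,\infty}.
\]
\end{proposition}

\begin{proof}
We compute in the quotient $\varprojlim_{q\nmid n}\Lambda_n$ of $\Lambda$. It contains the units
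\[
\tau=\tau_n(q),\qquad u=\tau\Psi_n(\fq)=q^{2-c}\psi(\fq)\Fr_\fq^{-1},\qquad v=\tau\Psi_n(\fqb).
\]
For $\ell=q$, the operators $\sigma$, $\opt_i$, $\ops_i$ become scalars $\tau$, $t_i$, $s_i$ under $\Phi_M$, where
\[
(t_1,t_2,t_3)=\Bigl(\frac{u+v}{\tau},\,a_q(g),\,a_q(h)\Bigr),\qquad(s_1,s_2,s_3)=\Bigl(\frac{uv}{q\tau^2},\,\chi_g(q)q^{l-2},\,\chi_h(q)q^{m-2}\Bigr).
\]
By \eqref{eq:compat} and Proposition~\ref{prop:cycles}, $\pr(z_{nq,\infty})=x_qz_{n,\infty}$ for an element $x_q$ independent of $n$. The term coming from $\Pi'$ is divisible by $q-1$. So, modulo $q-1$,
\begin{equation}\label{eq:cubic}
-\tau x_q\equiv\frac{(u+v)^2}{uv}+\frac{t_2^2}{s_2}+\frac{t_3^2}{s_3}-(u+v)t_2t_3-4.
\end{equation}

On the other hand, $P_\fq(X)=\det(1-q^{-c}\psi(\fq)X\,\Fr_q\mid V_g\otimes V_h)$. Since $\Fr_q$ has traces $t_2,t_3$ and determinants $qs_2,qs_3$ on the two factors, we have modulo $q-1$
\[
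P_\fq(\Fr_\fq^{-1})\equiv1-t_2t_3u+(t_2^2s_3+t_3^2s_2-2s_2s_3)u^2-t_2t_3s_2s_3u^3+s_2^2s_3^2u^4.
\]
Moreover $uvs_2s_3\equiv\chi_f\chi_g\chi_h(q)=1$. Hence
\[
\frac vu\,P_\fq(\Fr_\fq^{-1})\equiv\frac vu-t_2t_3v+\Bigl(\frac{t_2^2}{s_2}+\frac{t_3^2}{s_3}-2\Bigr)-t_2t_3u+\frac uv,
\]
which is the right-hand side of \eqref{eq:cubic}. Since $\#I_q$ divides $q-1$, it follows that
\[
x_q=b_q\bigl(P_\fq(\Fr_\fq^{-1})-\#I_q\cdot y_q\bigr)
\]
with $b_q=-v/(u\tau)$ and some $y_q$. Any lifts of $b_q$ and $y_q$ to $\Lambda$ will do.
\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}\label{subsec:end}

For $d\mid n$, let $\res_d^n$ be the map on cohomology induced by the $\Lambda_n$-linear map $\Lambda_d\to\Lambda_n$ that sends a group element to the sum of its preimages. By \eqref{eq:kernel}, the projection from level $nq$ to level $n$ satisfies
\[
\pr\circ\res_d^{nq}=\#I_q\cdot\res_d^n,\qquad\pr\circ\res_{dq}^{nq}=\res_d^n\circ\pr.
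\]
Following Rubin, define
\begin{equation}\label{eq:kappa}
\kappa_{n,\infty}=\sum_{d\mid n}\Bigl(\prod_{\ell\mid d}b_\ell^{-1}\Bigr)\Bigl(\prod_{\ell\mid n/d}y_\ell\Bigr)\res_d^n(z_{d,\infty}),
\end{equation}
the products being over primes. In $\pr(\kappa_{nq,\infty})$, the divisors prime to $q$ contribute $\#I_q\cdot y_q\,\kappa_{n,\infty}$. By Proposition~\ref{prop:tame}, the other divisors contribute $(P_\fq(\Fr_\fq^{-1})-\#I_q\cdot y_q)\,\kappa_{n,\infty}$. Therefore
\[
\pr(\kappa_{nq,\infty})=P_\fq(\Fr_\fq^{-1})\,\kappa_{n,\infty},\qquad\kappa_{1,\infty}=z_{1,\infty}.
\]
The images $\kappa_{np^r}$ of $\kappa_{n,\infty}$ in $H^1(K[np^r],T)$, for $r\geq0$, have all the required properties. \qed

\part{Complements}

\section{Proof of Theorem~\ref{thmB}}

We show that $z_{n,\infty}$ interpolates diagonal classes of higher weight, and deduce both parts of Theorem~\ref{thmB}. The arguments follow the pattern of \cite{DR22} and \cite[\S8]{BSV}.

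\subsection{Cycles with coefficients}

Let $\bj=(j_1,j_2,j_3)$ be non-negative integers with $j_2=l-2$ and $j_3=m-2$, with even sum $2w$, and with $j_i\leq w$ for all $i$. One such choice is $j_1=l-m$. Put $J=j_1!\,j_2!\,j_3!$ and $\sL_\bj=\sL_{j_1}\boxtimes\sL_{j_2}\boxtimes\sL_{j_3}$, a sheaf that descends to $W_M$.

The Weil pairing gives a section $\omega=(e\otimes e'-e'\otimes e)/\langle e,e'\rangle$ of $\sT\otimes\sT(-1)$, where $e,e'$ is any local basis. Place $w-j_{i+2}$ copies of $\omega$ between the factors $i$ and $i+1$, and sum over all permutations within each factor. This gives a section $\Det$ of $\sL_{j_1}\otimes\sL_{j_2}\otimes\sL_{j_3}(-w)$ over $X_M$. Applying the isogenies $A\to A/C_i$ and pushing forward by $\delta$, we obtain classes
\[
\Delta_M^\bj\in H^4_{\text{\'et}}(W_M,\sL_\bj(2-w)),
\]
with Abel--Jacobi images defined as before. We allow $M=1$ here: up to a nonzero constant, $\AJ(\Delta_1^\bj)$ is the generalized Gross--Kudla--Schoen class of \cite[\S3]{BSV}.

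An isogeny of degree $\ell$ multiplies $\Det$ by $\ell^w$, and $[\ell]$ acts on $\sL_j$ by $\ell^j$. So the proof of Proposition~\ref{prop:cycles} applies to the classes $\Delta^\bj_M$, with $\ops_i$ replaced by $\ell^{j_i}\ops_i$ and $\sigma^{-1}$ by $\ell^w\sigma^{-1}$.

For $M=np^r$, compute $\omega$ modulo $p^r$ in the basis $nP_i,nP_{i+1}$. Its image under the isogenies to $A/C_i$ and $A/C_{i+1}$ is $(nP_{i+1}\otimes nP_{i+2})/\zeta(x)^n$, because $-P_i\equiv P_{i+2}$ modulo $C_{i+1}$. By the projection formula,
\begin{equation}\label{eq:cong}
\Delta_M^\bj\equiv J\cdot\mathrm{cl}(\Delta_M)\cup\beta_M\pmod{p^r},
\end{equation}
where $\beta_M$ is the section $(nP)^{\otimes j_1}\boxtimes(nP)^{\otimes j_2}\boxtimes(nP)^{\otimes j_3}\otimes(\zeta^n)^{\otimes(-w)}$ over $W_M$.

Say that a $p$-adic character $\xi$ of $\Gamma_n$ has \emph{weight $\bj$} if $a\mapsto a^w\xi(\tau_n(a))$ factors through $(\Z/M_0\Z)^\times$ for some $M_0=np^{r_0}$ with $r_0\geq1$. For such $\xi$, the operators $\langle a\rangle$ with $a\in1+p^{r_0}\Z_p$ become $a^{j_1}$ under $\xi\circ\nu_n$. Consider the map
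\[
\spe\colon\varprojlim_r\sH^f_{np^r}\longrightarrow\sH^f_{M_0,j_1},\qquad(x_r)_r\longmapsto\lim_r\pi\bigl(x_r\cup(nP)^{\otimes j_1}\bigr).
\]
Hida's control theorem (see \cite[\S1.3]{DR22} and \cite[\S3]{EPW}) says that, on ordinary parts and after inverting $p$, it identifies the target with the largest quotient of the source on which these $\langle a\rangle$ act as $a^{j_1}$. So $\xi\circ\nu_n=\lambda_\xi\circ\spe$ for a linear form $\lambda_\xi$ with the same Hecke eigenvalues and Galois character. As in \eqref{eq:Phi}, the formula
\[
x_1\otimes x_2\otimes x_3\otimes[\zeta_{M_0}^a]\longmapsto a^w\xi(\tau_n(a))\,\lambda_\xi(\pi_fx_1)\cdot\lambda_g^\circ(\pi x_2)\otimes\lambda_h^\circ(\pi x_3)
\]
defines a $G_K$-equivariant map $\Phi_\xi\colon H^3_{\text{\'et}}(W_{M_0,\Qb},\sL_\bj(2-w))\to V\otimes\xi^{-1}$. Here $\Z_p(1)$ is given the basis $(\zeta_{p^r})_r$.

\begin{lemma}\label{lem:interp}
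If $\xi$ has weight $\bj$, then $J\,\xi(z_{n,\infty})=\xi(\alpha_n)^{-r_0}\,\Phi_\xi(\AJ(\Delta^\bj_{M_0}))$ in $H^1(K,V\otimes\xi^{-1})$.
\end{lemma}

\begin{proof}
Choose $e$ such that $p^e\lambda_\xi$ is integral. We work modulo a fixed power of $p$, and take $M=np^r$ with $r$ large. By the definitions, $p^e\,\xi\circ\Phi_M$ is congruent to $x\mapsto p^e\Phi_\xi\Pi_*(x\cup\beta_M)$, where $\Pi\colon W_M\to W_{M_0}$. By \eqref{eq:cong} and the wild relation for $\Delta^\bj_M$,
\[
p^eJ\,\xi(z_{n,\infty})\equiv\xi(\alpha_n)^{-r}\,p^e\Phi_\xi(\AJ(\Pi_*\Delta_M^\bj))=\xi(\alpha_n)^{-r_0}\,p^e\Phi_\xi(\AJ(\Delta^\bj_{M_0})).
\]
As the power of $p$ was arbitrary, the lemma follows.
\end{proof}

\subsection{The bottom class}

Suppose that $l-m<k<l+m$. We may then take $j_1=k-2$, $w=c-2$, $\xi=1$ and $M_0=p$. The form $\lambda_\xi$ is nonzero because $\nu_1$ is surjective. It has the Hecke eigenvalues of the ordinary $p$-stabilization of the newform $f$, with $\alpha_f=\psi(\fpb)$. Let
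\[
\lambda_f\colon\sH_{1,k-2}\longrightarrow V_f\longrightarrow E(\hat\psi)
\]
be the projection attached to $\pi_f$, and define $\lambda_f^\circ$ as in \S\ref{subsec:gh}. By multiplicity one for newforms, $\lambda_\xi\pi_f\in E^\times\lambda_f^\circ$. So by Lemma~\ref{lem:interp}, $\cor_{K[1]/K}(\kappa_1)$ is an $E^\times$-multiple of
\begin{equation}\label{eq:bottom}
(\lambda_f^\circ\otimes\lambda_g^\circ\otimes\lambda_h^\circ)(\AJ(\Delta_p^\bj)).
\end{equation}

Expand each $\lambda^\circ_\phi$ in terms of $\pi$ and $\pi'$. The terms with at most one $\pi'$ are given by Proposition~\ref{prop:cycles} and cyclic symmetry. As at the end of its proof, using $\pi'$ in a factor forgets the corresponding line. So $(\pi',\pi',\pi)$ gives $p(p-1)\ops_1\ops_2\opt_3$, and $(\pi',\pi',\pi')$ gives $(p^3-p)\ops_1\ops_2\ops_3$.

The eigenvalues of the three operators $p^{j_i}\ops_i$ have product $p^{2w}$. Choose square roots of them with product $p^w$, divide $\alpha_f,\alpha_g,\alpha_h$ by these to get $a_1,a_2,a_3$, and put $t_i=a_i+p/a_i$. Then \eqref{eq:bottom} equals $p^w\mathcal E\cdot(\lambda_f\otimes\lambda_g\otimes\lambda_h)(\AJ(\Delta_1^\bj))$, where
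\begin{align*}
\mathcal E&=t_1t_2t_3-\sum_it_i^2+2(p+1)-(p-1)\sum_i\frac{t_{i+1}t_{i+2}-t_i}{a_i}\\
&\qquad+p(p-1)\sum_i\frac{t_i}{a_{i+1}a_{i+2}}-\frac{p^3-p}{a_1a_2a_3}\\
&=(a_1a_2a_3-p)\prod_i\Bigl(1-\frac{a_i}{a_{i+1}a_{i+2}}\Bigr).
\end{align*}
The last equality is an identity of Laurent polynomials, checked by expanding. By Deligne's theorem each $a_i$ has complex absolute value $\sqrt p$, so $\mathcal E\neq0$. This proves part (a).

\subsection{The local conditions}

For $\phi\in\{g,h\}$, let $V_\phi^+\subset V_\phi$ be the $G_{\Q_p}$-stable line with unramified quotient. Let $\cF^-_\fp V$ and $\cF^-_{\fpb}V$ be the quotients of $V$ by the twists of $V_g^+\otimes V_h+V_g\otimes V_h^+$ and of $V_g^+\otimes V_h^+$, respectively. A class lies in the \emph{balanced Selmer group} if, with coefficients in $V$, it is unramified away from $p$ and maps to zero in the local cohomology of $\cF_v^-V$ at all places above $v\in\{\fp,\fpb\}$.

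The representations $V$ and $V^\vee(1)$ are pure of weight $-1$ at every place, by Deligne's theorem and local-global compatibility \cite{Car86}. Away from $p$ the local $H^0$ and $H^2$ of $V$ therefore vanish, and so does $H^1$. Thus only the places above $p$ matter.

Fix $v\mid p$, and let $\cF_v^-T$ be the image of $T$ in $\cF^-_vV$. By \eqref{eq:kappa}, it is enough to show that $z_{n,\infty}$ maps to zero in
\[
B=H^1(K_v,\cF_v^-T\otimes\Lambda_n(\gamma_n^{-1}))[1/p].
\]
This is a finitely generated module over $\Lambda_n[1/p]$, a finite product of principal ideal domains. For a character $\xi$ of $\Gamma_n$, let $\mathfrak m_\xi$ be the corresponding maximal ideal, and put $U_\xi=\cF_v^-V\otimes\xi^{-1}$. Then $B[\mathfrak m_\xi]$ is a quotient of $H^0(K_v,U_\xi)$, and $B/\mathfrak m_\xi B$ injects into $H^1(K_v,U_\xi)$.

The character $\xi$ is anticyclotomic. If it is Hodge--Tate at $v$, it is therefore Hodge--Tate at $\overline v$ too, and comes from an algebraic Hecke character of weight $0$. In that case $U_\xi$ is potentially crystalline and pure of weight $-1$. Since $H^0(K_v,U_\xi)\neq0$ would force $\xi$ to be Hodge--Tate at $v$, this group vanishes for every $\xi$. Hence $B$ is torsion-free.

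Now fix $\bj$, and let $\xi$ have weight $\bj$. Giving $\epsilon_{\rm cyc}$ the weight $+1$, the Hodge--Tate weights of $U_\xi$ are $j_1-w$ if $v=\fp$, and $j_2-w$, $j_3-w$, $-w-1$ if $v=\fpb$. They are all $\leq0$. Together with purity, this gives $H^1_g(K_v,U_\xi)=0$ by \cite[Cor.~3.8.4]{BK}. The class $\Delta^\bj_{M_0}$ comes from an algebraic cycle on a product of Kuga--Sato schemes over $W_{M_0}$. Abel--Jacobi images of cycles lie in $H^1_g$ by \cite[Thm.~B]{NN} (compare \cite[Prop.~3.2]{BSV}). By Lemma~\ref{lem:interp}, the image of $z_{n,\infty}$ in $B$ therefore lies in $\mathfrak m_\xi B$.

Finally, $\rho_n$ embeds $1+p\Z_p$ as an open subgroup of $\Gamma_n$, so the characters of weight $\bj$ form a coset of the group of finite order characters. There are thus infinitely many of them on each component of $\Lambda_n[1/p]$. As $B$ is torsion-free, the image of $z_{n,\infty}$ is zero. This proves part (b). \qed

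\end{document}
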